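# The Instability of Steady Inflation in Production Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that constant money growth cannot be relied on to produce steady inflation. We study a production network whose forward-looking firms pay menu costs and face idiosyncratic shocks. Steady inflation is stable in every network when money grows slowly. It is stable at every rate of money growth if and only if the network has no cycle. If there is a cycle and money grows fast, the amplification of a generic small disturbance is unbounded, whichever equilibrium is played. When sectors share a pricing technology, we find the asymptotically exact threshold, which depends on the network only through the spectral radius of the input–output matrix. Beyond it, a generic monetary disturbance, however small, moves prices a fixed distance from trend in every equilibrium. For two classes of networks we also construct equilibria in which prices fluctuate forever without any aggregate shock.

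## 1 Introduction

It is an old suspicion that high inflation is never steady (Okun, 1971; Friedman, 1977). The usual explanation is that governments which inflate fast also inflate erratically. Calculations of the cost of inflation set the matter aside. They fix the rate of money growth, suppose that the economy settles into a steady state with staggered price changes, and measure the distortion of relative prices there. Veetil (2026) carries this program to a production network. In his model successive injections of money send waves through the network, and at low inflation the waves settle into a standing pattern. But his firms follow given reset rules, and in his analytical results the price a firm aims at does not depend on the prices its suppliers post.

We ask whether the waves settle when firms choose their prices optimally and pay their suppliers' prices. The setting is the menu-cost model with Brownian productivity shocks, in its usual quadratic-loss form, on an arbitrary input–output network. Within that model we make no approximation. Our theorems concern its nonlinear perfect-foresight equilibria.

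The mechanism is resonance. At low inflation a firm changes its price when idiosyncratic shocks tell it to, and a bunch of price changes soon disperses. At high inflation price changes come at nearly regular intervals, and a bunch reappears many times. It then costs a firm very little to shift the phase of its price changes, so a faint cost wave of the right period draws a large price wave from a sector. A cycle in the network returns the wave to the sector that sent it. However weak the cycle, high enough inflation makes the gain around it exceed one.

We prove three theorems. The first is a dichotomy, valid for any differences in menu costs and volatilities across sectors. Steady inflation is always stable in an acyclic network, and it is unstable at all high rates of money growth in every other network. The second locates the threshold when sectors share a pricing technology. The third shows that fluctuations of the order of an individual price change can last forever. The instability of the first two theorems cannot be removed by selecting among equilibria, because it holds in all of them.

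### 1.1 Related literature

The model descends from Sheshinski and Weiss (1977), Caplin and Spulber (1987) and Golosov and Lucas (2007). The closest analytical work is Alvarez, Lippi and Souganidis (2023), who study the linearized equilibrium of a one-sector economy with strategic complementarities around zero inflation. Nakamura and Steinsson (2010) and Ghassibe and Nakov (2025) study menu costs with input–output linkages numerically. Nirei and Scheinkman (2024) obtain volatility that rises with inflation from repricing avalanches among finitely many firms. Our sectors are continua, so idiosyncratic shocks average out exactly. Werning and Lorenzoni (2026) relate price setting to tâtonnement and exhibit price cycles in production chains.

The idea that complementarities favor synchronized price changes is due to Ball and Romer (1989), for time-dependent rules. Caballero and Engel (1993) study complementarities under given $(S,s)$ bands. Wolman and John (2005) look for two-period cycles under optimal state-dependent pricing and find them unlikely in their setting. We know of no earlier proof that trend inflation destabilizes the steady state of a menu-cost economy with optimizing firms and Brownian shocks, even with one sector. Our threshold has the same form as the one Carmona, Cormier and Soner (2023) find for the Kuramoto mean field game, in which agents control a phase directly.

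Several tools are borrowed. The pass-through formula of Section 3 is the continuous-time counterpart of the one in Auclert, Rigato, Rognlie and Straub (2024). What we add is an error bound over an infinite horizon. Winding-number tests are due to Onatski (2006) and, in the sequence space, to Auclert, Rognlie and Straub (2023). Roots that pair off around half the discount rate are familiar from optimal growth (Benhabib and Nishimura, 1979). We also use a positive-commutator argument in the manner of Putnam (1967) and a potential in the manner of Lasry and Lions (2007).

### 1.2 Organization of the paper

Section 2 sets out the model. Section 3 reduces stability to the zeros of one analytic function. Section 4 gives the dichotomy and the threshold. Section 5 constructs perpetual fluctuations, and Section 6 concludes. All proofs are in Appendix A.

## 2 Model

We first describe the firms, then the steady state, and then what it means for the steady state to be stable.

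### 2.1 The production network and price setting

There are $n$ sectors, each a continuum of firms with Cobb–Douglas technologies. The share of sector $j$ in the costs of sector $i$ is $a_{ij}\ge0$, and the labor share is $\ell_i=1-\sum_ja_{ij}>0$. We write $r<1$ for the spectral radius of $A=(a_{ij})$. A *cycle* is a sequence $i_1,\dots,i_k$, with $k\ge1$, such that $a_{i_1i_2}\cdots a_{i_ki_1}>0$. A sector that buys from itself is a cycle. The network has a cycle exactly when $r>0$.

Money grows at the rate $\mu\ge0$, and the wage is proportional to money, as in Golosov and Lucas (2007). We reserve $\pi$ for the number $3.14\ldots$. A firm in sector $i$ has log productivity $\sigma_iB_t$, where $\sigma_i>0$ and $B$ is its own Brownian motion. Let $X_t$ be its log price, net of the desired markup, plus its log productivity, less $\mu t$. Between price changes,
$$dX_t=-\mu\,dt+\sigma_i\,dB_t .$$
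The detrended price index of sector $i$ is $P_i(t)=\mathbb E X_t$. A firm's frictionless target for $X_t$ is
$$Z_i(t)=\sum_ja_{ij}P_j(t)+\zeta_i(t).$$
Here $\zeta$ is a bounded deterministic disturbance to nominal costs, announced at date zero. A change $\zeta^M(t)$ in the path of log money gives $\zeta_i=\ell_i\zeta^M$. A general $\zeta$ allows the disturbance to fall unevenly on sectors.

A *policy* consists of stopping times $\tau_k$ at which the firm resets its price, and the values to which it resets. Policies may be randomized. With discount rate $\rho>0$ and menu cost $\kappa_i>0$, the firm minimizes
$$\mathbb E\Big[\int_0^\infty e^{-\rho t}\big(X_t-Z_i(t)\big)^2dt+\kappa_i\sum_ke^{-\rho\tau_k}\Big].\tag{1}$$

**Definition 1 (Uniform and reversible economies).** The economy is *uniform* if $(\kappa_i,\sigma_i)$ is the same in all sectors. It is *reversible* if $\beta_ia_{ij}=\beta_ja_{ji}$ for some positive weights $\beta_i$.

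A uniform economy may have any network. A reversible economy may have any menu costs and volatilities.

### 2.2 Steady inflation

We drop the sector index when discussing a single sector. Let $v$ be the value function of (1) for the target zero.

**Lemma 1 (The stationary rule).** *There are points $x_-<x_*<x_+$ such that the optimal rule for the target zero resets to $x_*$ on leaving the band $I=(x_-,x_+)$. The derivative $v'$ vanishes at the three points, and $v''(x_*)>0>v''(x_\pm)$, with derivatives taken from inside the band.*

*Proof in Appendix A.1.*

Let $f$ be the stationary density of this rule and $\bar x$ its mean. Let $N_\pm$ be the stationary rates of resets from $x_\pm$, and put $N_*=N_-+N_+$. *Steady inflation* is the state in which $\bar P=A\bar P+\bar x$ and the gap $x=X-(A\bar P)_i$ has density $f_i$ in each sector. We measure deviations from it by $p=P-\bar P$. The target for the gap $x$ is then
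$$z=Ap+\zeta .\tag{2}$$

### 2.3 Equilibrium and stability

The economy starts from steady inflation. An *equilibrium* is a policy for each sector that has finite cost and is optimal for the target that these policies generate through (2).

**Proposition 1 (Existence of equilibrium).** *For every bounded disturbance there is an equilibrium with bounded $p$.*

*Proof in Appendix A.2.*

There may be several equilibria, so we consider the most favorable. The *unavoidable displacement* is
$$\mathcal D(\zeta)=\inf\big\{\sup\nolimits_{i,t}|p_i(t)| : p\text{ is an equilibrium path for }\zeta\big\}.$$

**Definition 2 (Stability).** Steady inflation is *stable* if $\mathcal D(\zeta)\le C\|\zeta\|_\infty$ for some $C$ and all small $\zeta$. It is *unstable* if
$$\lim_{\delta\downarrow0}\mathcal D(\delta\zeta)/\delta=\infty$$
for every $\zeta$ outside a closed proper subspace of $L^\infty$. It is *strongly unstable* if there is also a single $c>0$ with $\liminf_{\delta\downarrow0}\mathcal D(\delta\zeta)\ge c$ for all these $\zeta$.

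The complement of a closed proper subspace is open and dense. In all our results it contains disturbances of finite duration.

## 3 The Analytical Framework

We compute how one sector passes a small movement in its target into its price index, and then close the loop through the network.

### 3.1 Pass-through within a sector

Let $F_u(x)$ be the expected gap after time $u$ under the stationary rule, starting from $x$. For $\alpha\in\{-,*,+\}$ put
$$e_\alpha(u)=F_u'(x_\alpha),\qquad \gamma_\alpha=\frac{2N_\alpha}{|v''(x_\alpha)|}.$$
The *pass-through operator* is
$$\Psi z(t)=\sum_\alpha\gamma_\alpha\int_0^te_\alpha(t-u)\,\xi_\alpha(u)\,du,\qquad \xi_\alpha(t)=\int_0^\infty e^{-\rho u}e_\alpha(u)\,z(t+u)\,du.\tag{3}$$
Firms look ahead through $\xi_\alpha$ and shift the point $x_\alpha$. The shift then affects later prices through $e_\alpha$.

**Proposition 2 (Pass-through is linear to first order at all horizons).** *Fix $0\le\eta<\rho/2$. There are $c_0>0$ and a nondecreasing function $\mathfrak o$, with $\mathfrak o(0+)=0$, for which the following holds. Let $\varepsilon:[0,\infty)\to(0,c_0]$ be Lipschitz with $0\le\varepsilon'\le\eta\varepsilon$, and let $|z|\le\varepsilon$. Then every optimal policy for $z$ satisfies*
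$$|p(t)-\Psi z(t)|\le\varepsilon(t)\,\mathfrak o(\varepsilon(t))\qquad\text{for all }t\ge0.$$

*Proof in Appendix A.3.*

### 3.2 The characteristic function of the network

Write $\hat e_\alpha$ for the Laplace transform of $e_\alpha$. The *gain* of a sector and the *characteristic function* of the economy are
$$\psi(s)=\sum_\alpha\gamma_\alpha\,\hat e_\alpha(s)\,\hat e_\alpha(\rho-s),\qquad \Delta(s)=\det\big(\mathrm{Id}-A\operatorname{diag}\psi_i(s)\big).\tag{4}$$
Note that $\psi(\rho-s)=\psi(s)$, and that $\psi\ge0$ on the *critical line* $\operatorname{Re}s=\rho/2$.

**Proposition 3 (A test of stability).**

*(a) If $\Delta$ has a zero with $0<\operatorname{Re}s<\rho$, steady inflation is unstable. If in addition the economy is uniform or reversible, it is strongly unstable.*

*(b) If the economy is uniform or reversible and $\Delta$ has no zero with $0\le\operatorname{Re}s\le\rho$, steady inflation is stable.*

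*Proof in Appendix A.4.*

Zeros come in pairs $s$ and $\rho-s$. Ordinarily one member of a pair describes a decaying wave, which can carry a disturbance away. When the pair lies inside the strip, both waves grow.

## 4 Inflation under Small Disturbances

We now locate the zeros of the characteristic function. Everything turns on the gain of a single sector at high inflation.

### 4.1 Resonance

For $\mu>0$ define
$$S=(6\kappa\mu)^{1/3},\qquad \nu=\frac{\sigma^2}{\mu S},\qquad \varrho=\frac{\rho S}{\mu},\qquad r_c=\pi^4\nu^2+\frac{\pi^2}{2}\nu\varrho.\tag{5}$$
Without shocks or discounting, a price change has size $S$ and a price spell has length $S/\mu$. In these units the drift is $1$, the menu cost is $1/6$, the variance rate is $\nu$ and the discount rate is $\varrho$. The gain becomes $\tilde\psi(s)=\psi(\mu s/S)$, which depends only on $(\nu,\varrho)$. Both parameters vanish as $\mu\to\infty$.

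**Lemma 2 (A sector resonates at its frequency of price change).** *Let $\nu,\varrho\to0$ in any manner.*

*(a) The meromorphic continuation of $\tilde\psi$ converges, locally uniformly on $\mathbb C\setminus\{0\}$ in the spherical metric, to*
$$\psi_0(s)=1-\big(\coth(s/2)-2/s\big)^2 .$$

*(b) It has a pole $s_1\to2\pi\mathrm i$ with $\operatorname{Re}s_1=-(1+o(1))\,2\pi^2\nu$.*

*(c) On $0\le\operatorname{Re}s\le\varrho$ we have $\sup|\tilde\psi|\le(1+o(1))/r_c$.*

*Proof in Appendix A.5.*

At frequency $\omega$ the limiting gain is
$$\psi_0(\mathrm i\omega)=1+\big(\cot(\omega/2)-2/\omega\big)^2.\tag{6}$$
It is infinite at the sector's own frequency, $\omega=2\pi$, and it is never below one. A sector that is out of tune with a wave therefore still transmits it. This is why differences across sectors cannot restore stability.

### 4.2 Cycles and stability

**Theorem 1 (Steady inflation is stable at every rate if and only if the network is acyclic).** *Fix $A$, $\rho$, and any menu costs and volatilities.*

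*(a) Steady inflation is stable for all sufficiently small $\mu\ge0$.*

*(b) If the network has no cycle, steady inflation is stable for every $\mu$.*

*(c) If the network has a cycle, steady inflation is unstable for all sufficiently large $\mu$. It is then strongly unstable if the economy is uniform or reversible.*

*Proof in Appendix A.6.*

Part (c) needs no lower bound on the strength of complementarities. Any positive input shares around any cycle will do. The steady state continues to exist at high inflation, but a generic disturbance leaves no equilibrium at a proportionate distance from it.

### 4.3 The threshold

**Theorem 2 (The spectral radius sets the threshold).** *For every $\delta\in(0,1)$ there is $\varepsilon_\delta>0$ such that the following holds in every uniform economy with $\nu,\varrho<\varepsilon_\delta$, whatever its size and network. Steady inflation is stable if $r\le(1-\delta)r_c$ and strongly unstable if $r\ge(1+\delta)r_c$, where*
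$$r_c=\frac{\pi^2\sigma^2}{\mu^2}\Big(\frac\rho2+\frac{\pi^2\sigma^2}{(6\kappa\mu)^{2/3}}\Big).$$
*Strong instability also holds when Definition 2 is restricted to disturbances of the money stock.*

*Proof in Appendix A.7.*

The threshold can be expressed in observable terms. To leading order, $\nu$ is the squared coefficient of variation of price spells and $\varrho$ is the discount rate times their mean length. When $\varrho$ is small beside $\nu$, stability is lost once that coefficient of variation falls below $r^{1/4}/\pi$. Price data alone do not suffice, because the steady-state distribution of each sector's price changes does not depend on $A$. Veetil (2026) shows that the size of price change does not identify the distortion of relative prices. Here it does not even reveal whether the steady state is stable.

For a sense of scale, take annual values $\sigma=0.1$, $6\kappa=0.005$ and $\rho=0.04$, with $r=0.5$. The formula puts the threshold near seven percent a month. This extrapolates an asymptotic result and is only an illustration.

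## 5 Inflation without Disturbances

The preceding results say that prices leave the steady state. We next show that they can stay far from it forever. Write $\operatorname{Var}_T(P_i)$ for the variance of $P_i(t)$ over dates $t\ge T$, under the probability weights $\rho e^{-\rho(t-T)}dt$.

**Theorem 3 (Constant money growth sustains perpetual fluctuations).** *Let the network have a cycle. Let the economy be reversible, or uniform with a common labor share. There is $c>0$ such that, for all sufficiently large $\mu$, the economy with $\zeta=0$ has an equilibrium in which*
$$\sum_i\operatorname{Var}_T(P_i)\ge c\,\mu^{2/3}\qquad\text{for every }T\ge0.$$
*In the uniform case with a common labor share, all sectors move together, and $\operatorname{Var}_T(P_i)\ge(1-o(1))S^2/12$ as $\mu\to\infty$, uniformly in $T$.*

*Proof in Appendix A.8.*

An individual price change is of order $\mu^{1/3}$, so whole price indices fluctuate on the scale of single prices. The wage stays on trend, which makes these real fluctuations. In the second case $S^2/12$ is, to leading order, the variance of gaps across firms under steady inflation. At least that much variance now appears over time in real balances and the real wage.

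## 6 Conclusion

Okun called steady inflation a mirage because he doubted that a government willing to accept it would hold it steady. In the economy studied here the government does hold money growth steady, and firms foresee it perfectly. High inflation is unstable nonetheless, because it makes price changes regular and the cycles of the production network feed that regularity back on itself. Steady-state measures of relative-price distortion describe a stable state at low inflation. At high inflation they describe an unstable one, unless the network is acyclic.

Some questions remain. In economies that are neither uniform nor reversible we prove unbounded amplification, but not a displacement of fixed size. Theorem 3 produces one equilibrium that fluctuates forever, and does not say that all equilibria do or that any is periodic. Finally, the quadratic loss and the log-linear price index are maintained throughout.

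## A Mathematical Appendix

We write $\mathcal L=\frac{\sigma^2}2\partial_x^2-\mu\partial_x$. The positive constants $C$ and $c$ may change from line to line. We use without further comment the dynamic programming principle, smooth fit in one-dimensional optimal stopping, and the classical interior and boundary estimates for the heat equation.

### A.1 Proof of Lemma 1

Put $w=\inf v+\kappa-v\in[0,\kappa]$ and $\lambda=\rho(\inf v+\kappa)$. By dynamic programming,
$$w(x)=\sup_\tau\mathbb E_x\int_0^\tau e^{-\rho t}(\lambda-x_t^2)\,dt$$
for the uncontrolled motion. Since $\sup w=\kappa$, we have $\lambda>0$. The set $\{w>0\}$ contains $(-\sqrt\lambda,\sqrt\lambda)$, and each of its components must meet that interval. It is therefore an interval $I$, on which
$$(\mathcal L-\rho)w=x^2-\lambda.\tag{7}$$
Integrate (7) against translates of a fixed bump function. The left side stays bounded because $0\le w\le\kappa$, so $I$ is bounded.

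Smooth fit gives $w'(x_\pm)=0$. On $I$, the function $w$ is a nondegenerate quadratic plus a combination of two exponentials. By Rolle's theorem, $w'$ has at most three zeros counted with multiplicity. Hence the maximizer $x_*$ of $w$ is unique and all three zeros are simple. ∎

We record two consequences. First, (7) and $w''(x_\pm)>0$ give $x_\pm^2>\lambda$.

Second, let $Q_u$ be the semigroup of the stationary rule. It mixes exponentially by Doeblin's condition. The function $Q_ug$ solves $\partial_uQ_ug=\mathcal LQ_ug$ in $I$ and takes equal values at $x_-$, $x_*$ and $x_+$. Its boundary data $Q_ug(x_*)$ are smooth in $u>0$ by interior regularity, and smooth up to $u=0$ when $g(x)=x$. The boundary estimates therefore give, for $|g|\le1$,
$$\Big\|Q_ug-\int gf\Big\|_{C^k(\bar I)}\le C_{k,h}e^{-cu}\quad(u\ge h>0),\qquad |F_u'|+u\,|\partial_uF_u'|\le Cu^{-1/2}e^{-cu}.\tag{8}$$
In particular $\psi$ is holomorphic near the strip $0\le\operatorname{Re}s\le\rho$ and vanishes at infinity in it.

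### A.2 Proof of Proposition 1

The proof combines a compactness property of policies with a bound on the mean gap.

*Compactness.* Take a sequence of policies with a common initial law and bounded cost against the target zero. Record each as $(x_{0-},B,(\tau_k,x_{\tau_k})_k)$, with dates in $[0,\infty]$ and values in $[-\infty,\infty]$. The laws are tight, so a subsequence can be realized as almost surely convergent. Future increments of $B$ remain independent of the past in the limit.

By Fatou's lemma the limiting dates do not accumulate, and the limiting values are finite on spells of positive length. Deleting spells of zero length leaves a policy whose menu costs are at most the lower limit. The gaps converge almost everywhere and are bounded in $L^2(e^{-\rho t}dt\otimes\mathbb P)$. Their means therefore converge in $L^1(e^{-\rho t}dt)$.

Let $\mathcal R(z)$ be the set of paths $p$ generated by optimal policies for $z$. The target affects the ranking of policies only through $-2\int e^{-\rho t}z(t)\,\mathbb Ex_t\,dt$. So $\mathcal R(z)$ is nonempty, and $\mathcal R$ has a weak-* closed graph on bounded subsets of $L^\infty$. Its values are convex by randomization.

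*A bound.* Let $b=\|z\|_\infty$. We claim that $\|p\|_\infty\le b+C$, with $C$ independent of $z$.

Suppose a reset lands above $b+K$. Lower it by one unit, and rejoin the original policy at its next reset or when the gap has moved by one, whichever comes first. This saves at least $2K-3$ per unit of time. It costs an extra $\kappa$ only in the second event. By Itô's formula for the squared movement, the discounted probability of that event is at most $C$ times the expected discounted duration. So for a large fixed $K$ no optimal reset lands above $b+K$.

Next let $y$ be a gap driven by the same shocks and reset to $b+1$ on leaving $(b,b+2)$. Replace $x$ by $\min(x,y)$ on $[t-1,t)$. This adds a bounded expected number of resets and saves at least $(x-b-2)_+^2$ per unit of time. Hence $\mathbb E\int_{t-1}^t(x_u-b-2)_+^2du\le C$.

Now $x_t$ is at most $\max(b+K,\inf_{[t-1,t]}x)$ plus the oscillation of the uncontrolled motion on $[t-1,t]$. So $\mathbb Ex_t\le b+C$. For $t<1$ use the bounded initial law instead. The lower bound is symmetric.

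The row sums of $A$ are below one, so $z\mapsto A\mathcal R(z)+\zeta$ maps a large ball of $L^\infty$ into itself. The Kakutani–Fan–Glicksberg theorem gives a fixed point. ∎

### A.3 Proof of Proposition 2

We first show that resets occur within $O(\varepsilon)$ of the three stationary points. We then correct the forecast $F$ by a multiple of the firm's marginal value, so that it barely jumps at a reset. This avoids any need for regularity of the free boundary. Below, $\tilde v$ and $\tilde w$ are the analytic continuations of $v$ and $w$ from $I$.

**Step 1: Location of resets.** Let $V(t,x)$ be the value function for the flow cost $x^2-2xz(t)$, and put $G=V-v$. The stationary rule gives $G\le C\varepsilon(t)$. By Itô's formula for $v$, any policy costs at least
$$v(x)+\mathbb E\int e^{-\rho u}(x_u^2-\lambda)1_{\{x_u\notin I\}}\,du$$
against the target zero. Outside $I$ we have $x^2-\lambda\ge c|x|$, which absorbs the term $-2xz$ when $c_0$ is small. Hence $|G|\le C\varepsilon(t)$.

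Put $m(t)=\min_xV(t,x)$ and $W=m+\kappa-V$. For small $c_0$, $W$ is positive on a fixed neighborhood of $x_*$ that contains all minimizers of $V(t,\cdot)$. Where $W>0$,
$$(\partial_t+\mathcal L-\rho)G=2xz .$$
Subtract the particular solution $-2\int_0^\infty e^{-\rho u}(x-\mu u)z(t+u)\,du$ and apply interior estimates. This shows that $G_t$, $G_x$ and $G_{xx}$ are $O(\varepsilon(t))$ near $x_*$. So the minimizer is $x_*+O(\varepsilon)$, $m=V(t,x_*)+O(\varepsilon^2)$ and $m'=O(\varepsilon)$. Consequently $W$ is the value of optimally stopping the flow reward
$$\rho(m+\kappa)-m'-x^2+2xz=\lambda-x^2+O\big(\varepsilon(1+|x|)\big).$$

Near $\bar I$ write $\tilde w=q^2$, where $q$ is smooth, positive in $I$, and has simple zeros at $x_\pm$. Let $b$ solve $\mathcal Lb=-1$ with $b(x_\pm)=0$. Then $b/q$ is smooth and positive near $\bar I$. Define
$$W^\pm=\Big(q\pm K\varepsilon(t)\frac b{2q}\Big)_+^2,$$
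extended by zero. Where it is positive, $W^\pm=\tilde w\pm K\varepsilon b+K^2\varepsilon^2(b/2q)^2$. There,
$$(\partial_t+\mathcal L-\rho)W^\pm+\text{reward}=\pm K\big[-\varepsilon+(\varepsilon'-\rho\varepsilon)b\big]+O(\varepsilon)+O(K^2\varepsilon^2).$$
Here $\varepsilon'-\rho\varepsilon\le0$ and $b\ge-CK\varepsilon$. Where $W^+=0$ the reward is strictly negative.

Take $K$ large and then $c_0$ small. Then $W^+$ is a strict supersolution, and $W^-$ is a subsolution on $\{W^->0\}$. Hence $W^-\le W\le W^+$. Every optimal reset comes no earlier than the exit from $\{W^->0\}$ and no later than the exit from $\{W^+>0\}$. Thus:

> Every reset at date $t$ goes from $x_\pm+O(\varepsilon(t))$ to $x_*+O(\varepsilon(t))$, and the gap stays within $O(\varepsilon(t))$ of $I$.

In particular the expected number of resets per unit of time is bounded.

**Step 2: The value function.** Put
$$\Phi(t,x)=-2\int_0^\infty e^{-\rho u}F_u(x)\,z(t+u)\,du,\qquad H=G-\Phi .$$
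The function $\Phi$ takes equal values at the three points. By (8), $|\Phi_x|\le C\varepsilon$, and $\Phi_x(t,x_\alpha)=-2\xi_\alpha(t)$.

Within $O(\varepsilon)$ of $x_\pm$, both $W$ and $w$ are $O(\varepsilon^2)$. So $H(t,x)=H(t,x_*)+O(\varepsilon(t)^2)$ there. On $\{W^->0\}$ we have $(\partial_t+\mathcal L-\rho)H=0$. Let $\tau$ be the exit time from this set, and let $\Gamma=\sup_t|H(t,x_*)|/\varepsilon(t)^2<\infty$. Then
$$\Gamma\le(\Gamma+C)\sup_t\mathbb E_{t,x_*}e^{-(\rho-2\eta)(\tau-t)}\le(1-c)(\Gamma+C).$$
Hence $|H|\le C\varepsilon(t)^2$ on $I$. By interior estimates, on any compact $J\subset I$ and for $\varepsilon(t)$ small,
$$|G_x-\Phi_x|+|G_{xx}-\Phi_{xx}|\le C_J\,\varepsilon(t)^2.\tag{9}$$

**Step 3: The distribution of gaps.** Fix $T$, and from now on write $\varepsilon=\varepsilon(T)$. Take $|g|\le1$ and $h\in(0,1)$. Apply Itô's formula to $Q_{T-t+h}g$, extended beyond $I$ by its second-order Taylor polynomials. By (8) and Step 1, its drift and its jumps are $O(\varepsilon e^{-c(T-t)})$. So
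$$\Big|\mathbb E\,Q_hg(x_T)-\int gf\Big|\le C_h\varepsilon .$$
As $h\to0$, $Q_hg\to g$ uniformly on $\bar I$ for continuous $g$ with equal values at the three points. Since $f$ has no atoms, the law of $x_t$ converges weakly to $f$ as $\varepsilon\to0$, uniformly in $t\le T$.

We need more precision near the barriers. Up to date $T$ the gap stays in an interval $I'$ that exceeds $I$ by $C\varepsilon$. Let $k_u$ be the transition density of the uncontrolled motion killed outside $I'$. Splitting at the last reset, the density of $x_t$ at $y$ is at most
$$\int f(x)k_t(x,y)\,dx+\mathbb E\sum_{\tau_k\le t}k_{t-\tau_k}(x_{\tau_k},y).$$
Near $x_\pm$ this is at most $C\operatorname{dist}(y,\partial I')$. Indeed $f$ is dominated by a multiple of the principal adjoint eigenfunction of $I'$. And $k_u(x,y)\le Ce^{-cu}\operatorname{dist}(y,\partial I')$ for $x$ near $x_*$ and $y$ near $x_\pm$. Three bounds follow.

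- The probability of being outside $I$ is $O(\varepsilon^2)$.
- The expected local time at $x_\pm$ grows at a rate of at most $C\varepsilon$.
- By Gaussian tails, an interval of length $\varepsilon^2$ contains $O(\varepsilon^2)$ resets on average.

Let $\varepsilon^2\le h$. Apply the Itô–Tanaka formula to $F_{T-t+\varepsilon^2}-F_{T-t+h}$, which is constant in $x$ outside $I$. By (8) its $x$-derivative is at most $j(T-t)$ in size, where
$$j(u)=C\min\{(u+\varepsilon^2)^{-1/2},\,hu^{-3/2}\}.$$
Its drift vanishes in $I$ and is $O(e^{-c(T-t)})$ outside. Its mean at date $0-$ is zero by stationarity. So its mean at date $T$ is at most
$$C\varepsilon\Big(\int_0^\infty j+\varepsilon^2j(0)\Big)+C\varepsilon^2\le C\varepsilon\sqrt h$$
in size. Moreover $|F_{\varepsilon^2}(x)-x|$ is at most $\mu\varepsilon^2$ plus $C$ times the probability that the stationary rule resets by time $\varepsilon^2$. The mean of this under the law of $x_T$ is $O(\varepsilon^2)$. Therefore
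$$p(T)=\mathbb EF_h(x_T)-\bar x+O(\varepsilon\sqrt h).\tag{10}$$

**Step 4: The corrected forecast.** Fix $h$. Error terms in this step may depend on $h$ but are uniform in $T$. Let $\varphi(t,x)=F_{T-t+h}(x)$, with the Taylor extension. Take fixed smooth cutoffs $\chi_\alpha$ with disjoint supports, equal to one near $x_\alpha$, whose derivatives are supported inside $I$. Put
$$\chi(t,x)=\sum_\alpha\chi_\alpha(x)\,\frac{e_\alpha(T-t+h)}{v''(x_\alpha)}.$$
This function and its derivatives are $O(e^{-c(T-t)})$. With $\tau$ the first reset after $t$, define
$$Y_t=-\mathbb E\Big[2\int_t^\tau e^{-\rho(u-t)}z(u)\,du+e^{-\rho(\tau-t)}\tilde v'(x_{\tau-})\,\Big|\,\mathcal F_t\Big].$$
By Step 1, $Y_t=O(\varepsilon(t))$. Within a spell, $dY-(\rho Y+2z)\,dt$ is a martingale increment, and $Y$ ends the spell at the value $-\tilde v'(x_{\tau-})$. We give $Y$ this value before a reset at date zero too.

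A firm with a slightly different gap can copy the remaining reset dates and values. So, away from the barriers,
$$V_x(t,x_t)=2\,\mathbb E\Big[\int_t^\tau e^{-\rho(u-t)}(x_u-z(u))\,du\,\Big|\,\mathcal F_t\Big].$$
Since $(\rho-\mathcal L)\tilde v'=2x$, it follows that $Y_t=G_x(t,x_t)$ there. Just after a reset $V_x=0$. Thus on both sides of every reset, for the relevant $\alpha$,
$$Y=-\tilde v'(x)=-v''(x_\alpha)(x-x_\alpha)+O(\varepsilon^2).$$
By the choice of $\chi$, the process $\varphi+\chi Y$ equals $\varphi(t,x_\alpha)+O(\varepsilon^2e^{-c(T-t)})$ on both sides. The values $\varphi(t,x_\alpha)$ coincide, so the jumps contribute $O(\varepsilon^2)$ in total. So does the drift of $\varphi$. Itô's formula gives
$$\mathbb EF_h(x_T)-\bar x=-\mathbb E[\chi Y]_{0-}^T+\mathbb E\int_0^T\big\{Y(\partial_t+\mathcal L+\rho)\chi+2\chi z+\sigma^2\chi_xG_{xx}\big\}\,dt+O(\varepsilon^2).$$

Every integrand on the right is $O(\varepsilon e^{-c(T-t)})$. We may replace $Y$ by $\Phi_x$, $G_{xx}$ by $\Phi_{xx}$, and the law of $x_t$ by $f$, at a total cost of $o(\varepsilon)$. To see this, note that small neighborhoods of $x_\pm$ have small probability. Elsewhere (9) and the weak convergence of Step 3 apply, and the new integrands have Lipschitz constants $O(\varepsilon e^{-c(T-t)})$.

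Now $(\partial_t+\mathcal L)\Phi_x=\rho\Phi_x+2z$. By Itô's formula under the *stationary* rule, the resulting expression is minus the expected sum of the jumps of $\chi\Phi_x$. That is,
$$-\int_0^T\Big[N_*(\chi\Phi_x)(t,x_*)-\sum_\pm N_\pm(\chi\Phi_x)(t,x_\pm)\Big]dt=\sum_\alpha\gamma_\alpha\int_0^Te_\alpha(T-t+h)\,\xi_\alpha(t)\,dt .$$
By (8) this equals $\Psi z(T)+O(\varepsilon\sqrt h)$, with a constant independent of $h$. Combine it with (10), let $\varepsilon\to0$, and then let $h\to0$. ∎

### A.4 Proof of Proposition 3

We compute the index of the linearized equilibrium operator, show when it is injective, and pass to true equilibria through Proposition 2.

For $0\le\eta<\rho/2$ let $L^\infty_\eta$ have the norm $\|z\|_\eta=\operatorname{ess\,sup}_{i,t}e^{-\eta t}|z_i(t)|$. Let $\Psi$ act sector by sector, and put $\mathcal M=\mathrm{Id}-A\Psi$. This operator is the adjoint of a bounded operator on $L^1(e^{\eta t}dt)$. So it is weak-* continuous, and its range is weak-* closed whenever it is closed.

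**Step 1: The index.** We use the following theorem of Gohberg and Krein (1958). Let $k$ be an integrable matrix kernel on $\mathbb R$, and suppose that $\det(\mathrm{Id}-\int k(t)e^{-\mathrm i\omega t}dt)$ never vanishes. Then $z\mapsto z-\int_0^\infty k(\cdot-u)z(u)\,du$ is Fredholm on $L^\infty(\mathbb R_+)$. Its index is the winding number of that determinant as $\omega$ increases.

Conjugate $\Psi$ by $e^{\eta t}$. If the outer integral in (3) started at $-\infty$, with $z$ extended by zero, we would have a Wiener–Hopf operator with symbol $\psi(\eta+\mathrm i\omega)$. The difference is a sum of products of Hankel operators with integrable kernels. These are compact, as one sees by approximating the kernels in $L^1$ by sums of exponentials. So if $\Delta$ has no zero on $\operatorname{Re}s=\eta$, then $\mathcal M$ is Fredholm on $L^\infty_\eta$. Its index is the winding number $\mathsf w(\eta)$ of $\Delta$ along that line.

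Let $\mathsf z$ be the number of zeros with $\eta<\operatorname{Re}s<\rho-\eta$. The argument principle gives $\mathsf w(\rho-\eta)-\mathsf w(\eta)=\mathsf z$. The symmetry $\Delta(\rho-s)=\Delta(s)$ gives $\mathsf w(\rho-\eta)=-\mathsf w(\eta)$. Hence
$$\operatorname{ind}\mathcal M=-\mathsf z/2.\tag{11}$$

**Step 2: Injectivity.** Suppose $\Delta$ has no zero on $\operatorname{Re}s=\eta$. First let $A$ be any real matrix with $\beta_ia_{ij}=\beta_ja_{ji}$. Both $A$ and $\Psi$ are self-adjoint for
$$\langle y,z\rangle=\sum_i\beta_i\int_0^\infty e^{-\rho t}y_iz_i\,dt,$$
and this inner product is finite on $L^\infty_\eta$.

Let $z=A\Psi z$ be real. By (3) and (8), $z$ is continuous with $z(0)=0$, and each $\xi_{i\alpha}$ is locally Hölder of order $1/2$. Put $z^h=z(\cdot+h)$ and $R^h=(\Psi z)^h-\Psi z^h$, so that
$$R^h_i(t)=\sum_\alpha\gamma_{i\alpha}\int_0^he_{i\alpha}(t+h-u)\,\xi_{i\alpha}(u)\,du .$$
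We have
$$\langle(\Psi z)^h,z\rangle=\langle(\Psi z)^h,A\Psi z\rangle=\langle z^h,\Psi z\rangle=\langle\Psi z^h,z\rangle .$$
So $\langle R^h,z\rangle=0$. Dividing by $h$ and letting $h\to0$ gives
$$\sum_{i,\alpha}\beta_i\gamma_{i\alpha}\,\xi_{i\alpha}(0)^2=0 .$$
Thus $\xi_{i\alpha}(u)=O(\sqrt u)$. By (8), $R^h/h$ is bounded and tends to zero at each $t>0$.

Now $\mathcal M(z^h-z)/h=AR^h/h$. As $\mathcal M$ is Fredholm, the difference quotients are bounded in $L^\infty_\eta$ modulo its finite-dimensional kernel. They converge as distributions, so they are bounded outright. Their weak-* limit $z'$ lies in the kernel. The kernel is therefore a finite-dimensional space, closed under differentiation, whose members all vanish at zero. Each member solves a linear differential equation with zero initial data, so the kernel is trivial.

In a uniform economy, triangularize $A$. It suffices that $1-a\Psi$ be injective for each eigenvalue $a$ of $A$. For nonreal $a$ this follows from self-adjointness. For real $a$ it is the case $n=1$ above, since $1-a\psi$ is a factor of $\Delta$.

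**Step 3: Part (a).** Choose $\eta>0$ with no zero on $\operatorname{Re}s=\eta$ and with $\mathsf z>0$. By (11) the range of $\mathcal M$ is a proper weak-* closed subspace of $L^\infty_\eta$. Bounded functions of compact support are weak-* dense, so the range misses one of them. Its intersection with $L^\infty$ is the exceptional subspace of Definition 2.

Fix a bounded $\zeta$ outside the range. Suppose that $\delta_k\downarrow0$ and that $z^k$ are equilibrium targets for $\delta_k\zeta$ with
$$\|z^k\|_0\le c_0,\qquad\|z^k\|_\eta=O(\delta_k).\tag{12}$$
By (2),
$$\mathcal Mz^k=\delta_k\zeta+A(p^k-\Psi z^k).\tag{13}$$
Apply Proposition 2 with $\varepsilon(t)=\min\{\|z^k\|_0,\,e^{\eta t}\|z^k\|_\eta\}$. The last term of (13), divided by $\delta_k$, is bounded in $L^\infty_\eta$ and tends to zero pointwise. So $\zeta$ is a weak-* limit of elements of the range, a contradiction.

If $\mathcal D(\delta_k\zeta)=O(\delta_k)$ along some sequence, then (12) holds for suitable equilibria. This proves instability.

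If $\mathcal M$ is injective, then $\|z\|_\eta\le C_1\|\mathcal Mz\|_\eta$ for some $C_1$. Choose $c_1\le c_0$ with $C_1\mathfrak o(c_1)\le1/2$. By (13) and Proposition 2, any equilibrium for $\delta\zeta$ with $\|z\|_0\le c_1$ has $\|z\|_\eta\le2C_1\delta\|\zeta\|_\eta$. A sequence of such equilibria would satisfy (12). So there are none for small $\delta$, and (2) gives $\liminf\mathcal D(\delta\zeta)\ge c_1$. The constant $c_1$ does not depend on $\zeta$.

**Step 4: Part (b).** By Steps 1 and 2 with $\eta=0$, $\mathcal M$ is invertible on $L^\infty$. We show that invertibility implies stability in any economy. Consider the correspondence
$$z\mapsto\mathcal M^{-1}\big[\zeta+A(\mathcal R(z)-\Psi z)\big].$$
For small $\zeta$, Proposition 2 shows that it maps the ball of radius $2\|\mathcal M^{-1}\|\,\|\zeta\|_0$ into itself. By Appendix A.2 it has nonempty convex values and a weak-* closed graph. It therefore has a fixed point, which is an equilibrium with $\|p\|_0\le C\|\zeta\|_0$. ∎

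### A.5 Proof of Lemma 2

We find the limit of the stationary rule and then compute the transforms $\hat e_\alpha$ in closed form. We work in the rescaled units, in which $\mathcal L=\frac\nu2\partial_x^2-\partial_x$. Constants here are absolute.

**Step 1: The band.** The policy that resets once per unit of time shows that $\lambda\le C$. The bump-function argument of Appendix A.1 then bounds $I$ uniformly. Solving (7) from $x_+$ gives
$$w'(x)=\int_0^{x_+-x}\frac2\nu e^{-2y/\nu}\big[\lambda-(x+y)^2-\varrho\,w(x+y)\big]dy .$$
So $|w'|\le C$. Since $w(x_*)=1/6$, the lengths $L=x_*-x_-$ and $M=x_+-x_*$ are bounded below.

The same formula now gives $w'=\lambda-x^2+o(1)$ and $w''=-2x+o(1)$ on $[x_-,x_*]$. On this interval $w'$ vanishes at both ends and integrates to $1/6$. Hence
$$\lambda\to\tfrac14,\qquad x_-\to-\tfrac12,\qquad x_*\to\tfrac12,\qquad |v''(x_-)|\to1,\qquad v''(x_*)\to1.\tag{14}$$
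We have $N_+/N_*\le e^{-2M/\nu}$, and stationarity gives $N_-L-N_+M=1$. Also $|v''(x_+)|=2(x_+^2-\lambda)/\nu\ge c$. Therefore $\gamma_-\to2$, $\gamma_*\to2$ and $\gamma_+=O(e^{-c/\nu})$.

**Step 2: The transforms.** We have $\hat e_\alpha(s)=R'(x_\alpha)$, where $(s-\mathcal L)R=x$ and $R$ takes equal values at the three points. Put
$$\theta=\frac{\sqrt{1+2\nu s}-1}{\nu},\qquad\theta'=\theta+\frac2\nu,$$
so that $s=\theta+\nu\theta^2/2$. Then
$$R=x/s+b_0+b_1e^{-\theta(x-x_-)}+b_2e^{-\theta'(x_+-x)}.$$
Let $k=e^{-\theta'M}(1-e^{-\theta'L})/(1-e^{-\theta'M})$, which is $O(e^{-c/\nu})$. The two boundary conditions give
$$b_1=\frac{L-kM}{s\,d(s)},\qquad b_2=\frac{b_1e^{-\theta L}(1-e^{-\theta M})-M/s}{1-e^{-\theta'M}},$$
where
$$d(s)=1-e^{-\theta L}-ke^{-\theta L}(1-e^{-\theta M}).$$
Thus
$$\hat e_\alpha(s)=1/s-\theta b_1e^{-\theta(x_\alpha-x_-)}+\theta'b_2e^{-\theta'(x_+-x_\alpha)}.\tag{15}$$

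On compact sets $\theta\to s$ and $d\to1-e^{-s}$. Away from zero, $d\hat e_-\to(1-e^{-s})/s-1$ and $d\hat e_*\to(1-e^{-s})/s-e^{-s}$. Also $d\hat e_+=O(1/\nu)$, so the term $\alpha=+$ in (4) is negligible.

Hence $d(s)\,d(\varrho-s)\,\tilde\psi(s)$ converges locally uniformly away from zero. Its limit equals $4$ at the nonzero points of $2\pi\mathrm i\mathbb Z$. With $y=\coth(s/2)-2/s$, the limits of $\hat e_*$ and $\hat e_-$ are $(1-y)/2$ and $-(1+y)/2$. Since $y$ is odd, part (a) follows.

By Hurwitz's theorem $d$ has a zero $s_1\to2\pi\mathrm i$, and this is a pole of $\tilde\psi$. At $s_1$ we have $\theta L=2\pi\mathrm i+O(e^{-c/\nu})$. Substituting in $s=\theta+\nu\theta^2/2$ gives part (b).

**Step 3: The bound.** Put $D=2\pi^2\nu$, so that $r_c=D(D+\varrho)/4$. Let $s$ lie in the strip with $|s|\ge1/2$, and write $\theta=a+\mathrm ib$. Then $a\ge0$, $|\theta/s|\le1$, and
$$a+\tfrac\nu2a^2=\operatorname{Re}s+\tfrac\nu2b^2.\tag{16}$$
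We claim that $|d(s)|\ge(1-o(1))(\operatorname{Re}s+D)$ uniformly. It is enough to consider sequences along which $d\to0$. Then $a\to0$, and $bL$ approaches $2\pi\mathbb Z\setminus\{0\}$. By (16), $a\ge(1-o(1))(\operatorname{Re}s+D)$. The claim follows from $|d|\ge1-e^{-aL}-O(e^{-c/\nu})$.

By (15), $|\hat e_-|$ and $|\hat e_*|$ are at most $C+(1+o(1))/|d|$, and $|\hat e_+|\le C/(\nu|d|)$. So for $s$ in the strip with $|s|\ge1$,
$$|\tilde\psi(s)|\le\frac{4+o(1)}{(\operatorname{Re}s+D)(\varrho-\operatorname{Re}s+D)}\le\frac{1+o(1)}{r_c}.$$
In $|s|\le2$ the only zero of $d$ is $s=0$, where the $\hat e_\alpha$ are holomorphic by (8). So $\tilde\psi$ is uniformly bounded on $|s|\le1$, by part (a) and the maximum principle. This proves part (c). ∎

### A.6 Proof of Theorem 1

Parts (a) and (b) show that $\mathcal M$ is invertible on $L^\infty$, which suffices by Step 4 of Appendix A.4. Part (c) finds a zero of $\Delta$ on the critical line.

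(a) The norm of $\Psi$ on $L^\infty$ is at most
$$\sum_\alpha\gamma_\alpha\int_0^\infty|e_\alpha|\,du\int_0^\infty e^{-\rho u}|e_\alpha|\,du.\tag{17}$$
At $\mu=0$ the rule is symmetric. Then $F_u$ is odd and vanishes at $0$ and $x_+$, so it is nonnegative between them by the maximum principle. Each $e_\alpha$ therefore has one sign, and (17) equals $\psi(0)$. A constant target $\delta$ shifts the band by $\delta$, so $p(t)\to\delta$, while $\Psi\delta\to\psi(0)\delta$. Proposition 2 gives $\psi(0)=1$.

The bound (17) is continuous in $\mu$. Indeed $v$ is continuous in $\mu$, and hence so are the coefficients of $\tilde w$ and the three simple zeros of $\tilde w'$. So are $\gamma_\alpha$ and $e_\alpha(u)$, and (8) holds locally uniformly in $\mu$. The row sums of $A$ are below one, so $\|A\Psi\|<1$ for small $\mu$.

(b) If there is no cycle, $A\Psi$ is nilpotent.

(c) Take a cycle $i_1,\dots,i_k$ and the point $s=\rho/2+2\pi\mathrm i\mu/S_{i_1}$. In the units of sector $i$ this point is $\varrho_i/2+2\pi\mathrm i(\kappa_i/\kappa_{i_1})^{1/3}$. By Lemma 2(a) and (6), as $\mu\to\infty$,
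$$\psi_{i_1}(s)\to\infty,\qquad \liminf\psi_i(s)\ge1\quad\text{for every }i .$$
The matrix $A\operatorname{diag}\psi_i$ is nonnegative on the critical line. Its spectral radius is at least the geometric mean of its entries around the cycle, which exceeds one at $s$ for all large $\mu$.

For fixed $\mu$, the spectral radius is continuous along the line and vanishes at infinity. So it equals one somewhere. By the Perron–Frobenius theorem, one is an eigenvalue at that point, and $\Delta$ vanishes there. Proposition 3(a) completes the proof. ∎

### A.7 Proof of Theorem 2

In a uniform economy $\Delta=\prod_a(1-a\psi)$, where $a$ runs over the eigenvalues of $A$. If $r\le(1-\delta)r_c$, Lemma 2(c) excludes zeros from the closed strip. Proposition 3(b) then gives stability.

For the converse, note that $r$ is an eigenvalue of $A$. It suffices to show that $r\tilde\psi=1$ somewhere in the open strip. Suppose this fails along a sequence with $\nu,\varrho\to0$ and $r\ge(1+\delta)r_c$. Then $r\tilde\psi<1$ on the critical line. Since $\tilde\psi(\varrho/2+2\pi\mathrm i)\to\infty$, we get $r\to0$.

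Near $2\pi\mathrm i$, the function $1/\tilde\psi-r$ converges to $1/\psi_0$, which has a double zero there with leading term $-(s-2\pi\mathrm i)^2/4$. By Hurwitz's theorem,
$$1/\tilde\psi(s)-r=-\tfrac14(s-s')(s-s'')\,g(s),\qquad s',s''\to2\pi\mathrm i,\qquad g(s_1)\to1,$$
with $g$ holomorphic and free of zeros. The pair $\{s',s''\}$ is invariant under $s\mapsto\varrho-\bar s$, and neither member is in the open strip. So we may take $s''=\varrho-\bar s'$ with $u=\operatorname{Re}s'\le0$.

Evaluating at the pole $s_1$ gives $(s'-s_1)(s''-s_1)=4r(1+o(1))$. Put $D_1=-\operatorname{Re}s_1$. The real part of the left side is at most
$$(u+D_1)(\varrho-u+D_1)\le D_1(D_1+\varrho)=4r_c(1+o(1)),$$
by Lemma 2(b). This contradicts $r\ge(1+\delta)r_c$. Proposition 3(a) gives strong instability.

Finally, let $y\ge0$ be a left eigenvector of $A$ for $r$, so that $y^\top\ell>0$. If $\ell\zeta^M$ is in the range of $\mathcal M$, then $\zeta^M$ is in the range of $1-r\Psi$. For suitable $\eta$ that range is a proper weak-* closed subspace, by (11). Step 3 of Appendix A.4 applies to every bounded $\zeta^M$ outside it. ∎

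### A.8 Proof of Theorem 3

The proof obtains an equilibrium by minimizing a potential. Paths that fluctuate little have a high potential, and a plan that synchronizes one sector has a lower one.

A uniform economy with a common labor share has all row sums of $A$ equal to $r$. Any equilibrium of the one-sector economy with $A=(r)$, copied in every sector, is one of its equilibria. So it suffices to treat reversible economies.

**Step 1: The potential.** Let $C_i$ be the cost (1) of sector $i$'s policy against the target $Z_i=0$. With the inner product of Appendix A.4, put
$$\mathcal J=\sum_i\beta_iC_i-\langle P,AP\rangle .$$
Since $\langle P,AP\rangle\le r\langle P,P\rangle$, we have $\mathcal J\ge(1-r)\sum_i\beta_iC_i$. Moreover $\mathcal J$ is a sum of weighted discounted cross-sectional variances, weighted menu costs, and the positive form $\langle P,(\mathrm{Id}-A)P\rangle$. Each term is lower semicontinuous under the convergence of Appendix A.2, by Fatou's lemma. So a minimizer exists.

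Move a fraction of sector $i$ to another policy, with cost $C_i'$ and mean $P_i'$. Differentiating at fraction zero gives
$$C_i'-C_i-2\int_0^\infty e^{-\rho t}(P_i'-P_i)(AP)_i\,dt\ge0 .$$
This is optimality for the target $AP$, so the minimizer is an equilibrium.

Let $\mathcal J_T$ be the part of the potential incurred from date $T$ on, discounted to $T$. The potential is additive over time. So $\mathcal J_T$ is at most the value of any plan that begins at $T$ by resetting all prices.

**Step 2: A lower bound.** Let $b_i$ be the mean of $P_i$ under the weights $\rho e^{-\rho(t-T)}dt$. From date $T$ on, the cost against the target zero exceeds the cost against the constant target $b_i$ by $b_i^2/\rho$. The latter cost is at least $\min v_i$. By (14), $\rho\min v_i=(1/4+o(1))S_i^2$. Using $\langle P,AP\rangle\le r\langle P,P\rangle$ again,
$$\rho\mathcal J_T\ge\tfrac14\sum_i\beta_iS_i^2-r\sum_i\beta_i\operatorname{Var}_T(P_i)-o(\mu^{2/3}).\tag{18}$$

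**Step 3: A synchronized plan.** Pick $i,j$ with $a_{ji}>0$, and measure time from $T$. Write $\operatorname{saw}(y)=\frac12-(y-\lfloor y\rfloor)$. Assign to every firm of sector $i$ the path $S_i\operatorname{saw}(\mu t/S_i)$. Assign to each firm of a sector $k\ne i$ the Caplin–Spulber path
$$g_k(t)+S_k\operatorname{saw}\big(U+(\mu t+g_k(t))/S_k\big),$$
where $U$ is uniform on $[0,1]$ and independent of the shocks. Here $g_k=0$, except that if $j\ne i$ we set $g_j(t)=hS_i\sin(2\pi\mu t/S_i)$, with $h=a_{ji}/(4\pi)$.

These paths fall at the rate $\mu$ between jumps. Each firm resets to its path at date $T$ and whenever the path jumps. Spells have length $O(\mu^{-2/3})$. So the shocks leave the means unchanged and add $o(\mu^{2/3})$ to flow costs.

Sector $k\ne i$ has mean $g_k$, and its paths have cross-sectional variance $S_k^2/12$. Every sector $k$ pays menu costs at the average rate $\kappa_k\mu/S_k=S_k^2/6$. Discounted averages differ from time averages by $o(\mu^{2/3})$, since $\rho S_i/\mu\to0$. The time average of $\operatorname{saw}(y)\sin2\pi y$ is $1/(2\pi)$. Therefore
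$$\rho\mathcal J_T\le\tfrac14\sum_k\beta_kS_k^2+o(\mu^{2/3})-\begin{cases}\beta_ia_{ii}S_i^2/12,&j=i,\\[2pt] \beta_jS_i^2\,(a_{ji}h/\pi-h^2/2),&j\ne i.\end{cases}$$
The subtracted term is a positive multiple of $\mu^{2/3}$, and no error term depends on $T$. Comparison with (18) proves the first claim. In the one-sector economy $a_{11}=r$, and the same comparison gives $\operatorname{Var}_T(P)\ge(1-o(1))S^2/12$. ∎
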